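# Word Problems of Groups and Automata with Stacked Counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which finitely generated groups have a word problem that is accepted by an automaton whose storage is obtained by repeatedly adding blind counters and building stacks.

We show that these are exactly the groups with a finite-index subgroup that is built from the trivial group by free products and direct products with $\mathbb Z$. Nothing is assumed about torsion or finite presentability. For automata with a graph group as storage, this yields a dichotomy: either they accept the word problem of every recursively presented group, or they accept only word problems of the groups just described. The proof starts from the fact that silent transitions can be removed from these automata.

## 1 Introduction

We study how the storage of an automaton restricts the groups whose word problem it can accept.

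The question is of interest for two reasons. First, complete answers translate a computational resource into algebraic structure, and only few are known. Second, word problems are natural test languages, so an answer shows what a storage mechanism cannot do.

By the theorem of Muller and Schupp [MS83], together with Dunwoody's accessibility theorem [Du85], pushdown automata accept precisely the word problems of virtually free groups. One-counter automata correspond to virtually cyclic groups [He91]. Answering a question of Gilman, Elder, Kambites, and Ostheimer [EKO08] showed that blind multicounter automata correspond to virtually abelian groups; see also [Yu22], and [RT15] for Petri nets. For *deterministic* automata with an arbitrary group as storage, the problem was solved by Kambites [Ka06]. For nondeterministic automata, it is open in general.

The natural common generalization of free and free abelian groups is the class of graph groups, or right-angled Artin groups. If the graph contains an induced path or cycle on four vertices, the automata accept all recursively enumerable languages [Z17]. All other graph groups can be simulated by *stacked counter automata* [Z13, Z15], whose storage combines stacks and blind counters to any nesting depth. To our knowledge, no classification was available for this model, or for any of these graph groups besides the free and the free abelian ones.

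The contribution of this work is such a classification. Our point of departure is an idea of Zetzsche [Z13]. He showed that silent transitions can be removed from stacked counter automata and that their languages are semilinear. He also used the fact that an automaton without silent transitions reaches few counter values on short inputs to obtain lower bounds. We apply this counting argument to the parts of a run that restore all stacks. Such parts can spell only polynomially many group elements, so a random word forces the automaton to grow a stack. From this we extract a central element.

Section 2 fixes notation, and Section 3 states the results and explains the ideas. Sections 4 to 7 provide the lemmas, which are assembled in Section 8.

## 2 Basic Notions

**Semilinear sets.** A subset of $\mathbb Z^d$ is *linear* if it has the form $\{b+Pn\mid n\in\mathbb N^r\}$ for an integer vector $b$ and an integer matrix $P$. It is *semilinear* if it is a finite union of linear sets. These are the sets *definable* in Presburger arithmetic [GS66]. By quantifier elimination, the domain of a definable function splits into finitely many sets, each given by linear inequalities and congruences, on which the function is affine. We write $\|\cdot\|$ for the maximum norm and $\Psi$ for the Parikh map. A language $L$ is semilinear if $\Psi(L)$ is.

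**Valence automata.** A *valence automaton* over a monoid $M$ is a finite automaton whose edges carry an input word and an element of $M$. The *label* of a path is the product of its monoid elements. A path from the initial state to a final state with label $1$ is an *accepting run*. The class of accepted languages is $\mathsf{VA}^\lambda(M)$. It is closed under rational transductions. An edge that reads the empty word is a *silent transition*. The *bicyclic monoid* is $\mathbb B=\langle a,\bar a\mid a\bar a=1\rangle$.

A language is *algebraic over* a family if it is generated by a grammar in which each nonterminal may be replaced by any word of an associated language from the family. Languages that are algebraic over semilinear languages are semilinear [vL74].

**Groups.** Let $H$ be a group with a finite generating set $X=X^{-1}$. The *value* of a word is the element it represents, and $\mathrm{WP}(H)$ is the set of words with value $1$. Lengths and distances refer to the Cayley graph. A group has a property *virtually* if a subgroup of finite index has it. It is *accessible* if it is the fundamental group of a finite graph of groups with finite edge groups whose vertex groups are finite or one-ended. For ends and actions on trees we refer to [DD89].

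Membership of $\mathrm{WP}(H)$ in $\mathsf{VA}^\lambda(M)$ does not depend on $X$. It passes to finitely generated subgroups, to finite extensions, and to quotients by central cyclic subgroups, because in each case the new word problem is the image of the old one under a rational transduction.

## 3 Results

**Storage mechanisms.** As in [Z13], let $\mathcal C$ be the smallest class of monoids that contains the trivial monoid and is closed under $M\mapsto M\times\mathbb Z$ (adding a blind counter) and $M\mapsto M*\mathbb B$ (building a stack). Let $\mathcal F$ be the union of the classes $\mathsf{VA}^\lambda(M)$ with $M\in\mathcal C$. Every $M\in\mathcal C$ embeds in one of the monoids
$$M_0=\mathbf 1,\qquad M_k=(M_{k-1}*\mathbb B)\times\mathbb Z .$$
The monoid $M_k$ has generators $a_j,\bar a_j,t_j^{\pm1}$ for $1\le j\le k$. The $t_j$ commute with each other, and $t_j$ commutes with $a_i,\bar a_i$ for $i\le j$.

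**Definition 3.1.** Let $\mathcal D$ be the smallest class of groups that contains the trivial group and is closed under free products and under direct products with $\mathbb Z$.

The members of $\mathcal D$ are the graph groups whose graph has no induced path or cycle on four vertices. The class is closed under finitely generated subgroups [Dr87, LS08].

**Main results.**

**Theorem 3.2.** *For a finitely generated group $H$, the following are equivalent:*

1. $\mathrm{WP}(H)\in\mathcal F$.
2. $\mathrm{WP}(H)\in\mathsf{VA}^\lambda(G)$ *for some* $G\in\mathcal D$.
3. *$H$ is virtually in $\mathcal D$.*

For example, $(\mathbb Z^2*\mathbb Z)\times\mathbb Z$ qualifies. No one-ended hyperbolic group does, and neither does any infinite torsion group.

**Theorem 3.3.** *Let $G$ be a graph group, and let $H$ be finitely generated. If $G\notin\mathcal D$, then $\mathrm{WP}(H)\in\mathsf{VA}^\lambda(G)$ if and only if $H$ is recursively presented. If $G\in\mathcal D$ and $\mathrm{WP}(H)\in\mathsf{VA}^\lambda(G)$, then $H$ is virtually in $\mathcal D$.*

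The first half is a direct consequence of [Z17], and the second half is new. We do not settle the finer question whether, in the second half, $H$ virtually embeds in the given group $G$.

**Key technical ingredients.** We use two facts from [Z13].

- **(Z1)** Every language in $\mathsf{VA}^\lambda(M_k)$ is accepted by a valence automaton over $M_k$ without silent transitions [Z13, Theorem 3.1].
- **(Z2)** Every language in $\mathsf{VA}^\lambda(M*M')$ is algebraic over $\mathsf{VA}^\lambda(M)\cup\mathsf{VA}^\lambda(M')$, and every language in $\mathcal F$ is semilinear [Z13, Lemmas 4.4 and 4.5].

First, we view matching push and pop operations as chords of a loop in the Cayley graph, as Muller and Schupp do. In their setting the chords have bounded length. Here they do not, but their values are determined by counter values, and by (Z1) there are only polynomially many.

Second, nested chords of the same unbounded type start in a single coset of one of finitely many subgroups $U_\sigma$. A dimension argument shows that the finitely generated subgroups of $U_\sigma$ are virtually nilpotent or virtually centralize an element of infinite order.

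Third, if $H$ is one-ended and not virtually nilpotent, we close a random walk to a loop and deduce that some $U_\sigma$ has finite index.

Fourth, we do not know in advance that $H$ is finitely presented, so Dunwoody's theorem is not available. We prove accessibility directly, using the same chords.

## 4 Semilinear Languages

A language is *bounded* if it is contained in some $w_1^*\cdots w_s^*$. Bounded languages are closed under finite unions, concatenation, morphisms, and taking factors. The next lemma is known for context-free languages [BL81].

**Lemma 4.1.** *Every $L\in\mathcal F$ contains a bounded language with the same Parikh image.*

*Proof.* Let $\mathcal P$ be the class of semilinear languages with this property. It contains the finite languages. It is closed under finite unions, morphisms, and intersection with $\Psi^{-1}(S)$ for semilinear $S$.

Let $L\in\mathcal P$, and write $\Psi(L)$ as a union of $e$ linear sets whose bases are realized by $b_1,\dots,b_e\in L$. Among words whose Parikh images lie in the same linear set, we can shift all periods to one word. This gives the following.

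$(*)$ Any sequence of words from $L$ can be replaced by one with the same length and the same total Parikh image that consists of at most $e$ words from a fixed bounded subset of $L$, followed by copies of $b_1$, then copies of $b_2$, and so on.

It follows that $\mathcal P$ is closed under substituting $L\in\mathcal P$ for a letter in $K\in\mathcal P$. Indeed, take a word from the bounded subset of $K$, and fill in the occurrences of the letter from left to right with a sequence as in $(*)$. The words obtained form a bounded language.

Next, consider a grammar with a single nonterminal $A$, whose right-hand sides form a language $K\in\mathcal P$. Let $K_0$ be the set of words in $K$ without $A$. Obtain $K_1$ from $K\setminus K_0$ by replacing the first $A$ in each word with a new letter $\Box$ and all other $A$'s with words from $K_0$. Then $K_0,K_1\in\mathcal P$. The inner nodes of a derivation tree can be rearranged along one branch. Hence every generated word has the same Parikh image as a generated word
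$$u_1\cdots u_n\,w\,v_n\cdots v_1,\qquad u_i\Box v_i\in K_1,\quad w\in K_0 .$$
Applying $(*)$ to $K_1$ shows that the generated language is in $\mathcal P$.

In a grammar with several nonterminals, we solve for one of them, treating the others as letters, and substitute the result. Repeating this shows that languages algebraic over $\mathcal P$ are in $\mathcal P$.

We now use induction on $M\in\mathcal C$. Context-free languages are in $\mathcal P$, which covers $\mathbf 1$ and $\mathbb B$. The case $M*\mathbb B$ follows from (Z2). For $M\times\mathbb Z$, take the language of edge sequences of runs that are accepting in the $M$-component, impose the condition on the counter, and apply a morphism. ∎

If $\mathrm{WP}(H)\in\mathcal F$, then by (Z2) and closure under transductions,
$$\{n\in\mathbb N^s\mid g_1^{n_1}\cdots g_s^{n_s}=1\}\ \text{ is definable for all } g_1,\dots,g_s\in H. \tag{1}$$
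The following argument is also used in [GKS18].

**Lemma 4.2.** *Let $\mathrm{WP}(H)\in\mathcal F$ and $x,y\in H$. If $z=[x,y]$ commutes with $x$ and $y$, then $z$ has finite order. In particular, finitely generated nilpotent subgroups of $H$ are virtually abelian.*

*Proof.* Otherwise $[x^m,y^n]z^{-l}=1$ holds exactly when $l=mn$, which contradicts (1). A finitely generated nilpotent group is virtually torsion-free, and a nonabelian torsion-free nilpotent group contains such a pair with $z\ne1$. ∎

**Lemma 4.3.** *For every $G\in\mathcal D$ there is a $k$ with $\mathsf{VA}^\lambda(G)\subseteq\mathsf{VA}^\lambda(M_k)$.*

*Proof.* We use induction on $G$. Suppose that $\mathsf{VA}^\lambda(G)$ and $\mathsf{VA}^\lambda(G')$ are contained in $\mathsf{VA}^\lambda(M)$, where $M\in\mathcal C$. Passing to edge sequences as above gives $\mathsf{VA}^\lambda(G\times\mathbb Z)\subseteq\mathsf{VA}^\lambda(M\times\mathbb Z)$.

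By (Z2), each language in $\mathsf{VA}^\lambda(G*G')$ is algebraic over $\mathsf{VA}^\lambda(M)$. Its grammar is simulated over $M*\mathbb B*\cdots*\mathbb B$ in the usual way (see also [Z17]). Instead of reading a nonterminal, we push a return address, run the automaton for that nonterminal, and pop the address. Two copies of $\mathbb B$ suffice to encode the addresses. ∎

## 5 Accepting Runs

In Sections 5 to 7, we fix a group $H$ and an automaton over $M_k$ that accepts $\mathrm{WP}(H)$. Constants may depend on both.

By (Z1), we may start from an automaton without silent transitions. We subdivide its edges so that each edge either reads one letter and has label $1$, or reads nothing and is labeled by a generator. There is then a constant $c_1$ such that a path reading $m$ letters has at most $c_1(m+1)$ edges.

The *value* of a path is the value of the word it reads. An *interval* is a subpath of an accepting run. Let $T_j=\langle t_j,\dots,t_k\rangle$ and $T=T_1\cong\mathbb Z^k$. We call edges labeled $a_j$ *opening* and edges labeled $\bar a_j$ *closing*, both of *level* $j$.

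**Lemma 5.1.** *In an accepting run, the opening edges can be matched with later closing edges of the same level, without crossings, so that the interval from an opening edge of level $j$ to its partner has its label in $T_j$.*

*Proof.* The sequence of generators along the run can be reduced to the empty word by swapping commuting neighbors and deleting factors $a_j\bar a_j$ and $t_j^{\pm1}t_j^{\mp1}$ [Z13, Section 5]. Match the letters $a_j,\bar a_j$ that are deleted together. Opening and closing letters are never swapped with each other, so there are no crossings.

For $i<j$, a letter $t_i^{\pm1}$ between a matched pair of level $j$ cannot leave the pair. Hence $t_i$ has exponent sum zero there. By induction on the nesting depth, the interior of the pair evaluates to an element of $T$, which therefore lies in $T_j$. This element commutes with $a_j$, so it is also the label of the whole interval. ∎

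We fix such a matching for each accepting run, and call these intervals *chords*. An interval is *flat* if it contains the partner of each of its opening and closing edges. Flat intervals have labels in $T$.

For states $p,q$, let $Y_{pq}$ be the set of all $\tau\in T$ that label an interval from $p$ to $q$. Such an interval can be replaced by any other path from $p$ to $q$ with label $\tau$, and the run remains accepting. Hence all these paths have the same value, which we denote by $\theta_{pq}(\tau)$. A flat interval that reads $m\ge1$ letters has its value in
$$D_m=\{\theta_{pq}(\tau)\mid p,q\text{ states},\ \tau\in Y_{pq},\ \|\tau\|\le c_1(m+1)\},\qquad |D_m|=O(m^k). \tag{2}$$
This is where the removal of silent transitions enters.

**Lemma 5.2.** *For all $p,q$, there are $g_1,\dots,g_s\in H$ and a definable set $W\subseteq T\times\mathbb N^s$ with projection $Y_{pq}$ such that $\theta_{pq}(\tau)=g_1^{n_1}\cdots g_s^{n_s}$ for all $(\tau,n)\in W$.*

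*Proof.* The edge sequences of paths from $p$ to $q$ with label in $T$ form a language $L\in\mathcal F$: an automaton simulates the path and then multiplies by an arbitrary element of $T$. The label of such a path is a linear function of its Parikh image.

Choose $w_1^*\cdots w_s^*$ for $L$ by Lemma 4.1, and let $g_i$ be the value of the input read by $w_i$. By (Z2), the set of $n$ with $w_1^{n_1}\cdots w_s^{n_s}\in L$ is definable.

It remains to restrict the labels to those $\tau$ that can be completed to an accepting run. This set is definable by (Z2) as well. To see this, use an automaton that silently simulates a path from the initial state to $p$, multiplies by generators of $T$ while reading them as input, and silently continues from $q$. ∎

By (1), every equation between fixed products of terms $\theta_{pq}(\tau_i)^{\pm1}$ has a definable set of solutions. Moreover, $\theta_{pq}(\tau)$ has length $O(\|\tau\|+1)$, because the lexicographically least $n$ with $(\tau,n)\in W$ is a definable function of $\tau$.

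**Types.** Map each $\tau\in Y_{pq}\cap T_j$ to the least element with the same $\theta_{pq}$-value, in some definable well-order. The graph of this map is semilinear. Thus $Y_{pq}\cap T_j$ is a finite union of linear sets $Y=\{b+Pn\mid n\in\mathbb N^r\}$, each equipped with a matrix $R_\sigma$ such that
$$\theta_\sigma(n)=\theta_\sigma(n')\iff R_\sigma n=R_\sigma n'.$$
Here $\sigma=(j,p,q,Y)$ and $\theta_\sigma(n)=\theta_{pq}(b+Pn)$. We call $\sigma$ a *type*. To each chord of level $j$ from $p$ to $q$, and to its opening edge, we assign a type whose set $Y$ contains the label of the chord.

A type is *constant* if $R_\sigma=0$, and *variable* otherwise. Let $\ell_0$ bound the lengths of the values of chords of constant type.

For a type $\sigma$, let $U_\sigma$ be the set of all $u\in H$ for which there are $v\in H$ and $\zeta\in\mathbb Z^r$ with
$$\theta_\sigma(n+\zeta)=u\,\theta_\sigma(n)\,v\quad\text{whenever all entries of $n$ are large enough.} \tag{3}$$
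This is a subgroup of $H$.

**Lemma 5.3.** *Consider two nested chords of the same type $\sigma$ and level $j$, such that no chord of higher level is nested between them. Then the interval from the start of the outer chord to the start of the inner chord has its value in $U_\sigma$.*

*Proof.* Let this interval have label $\mu$ and value $u$. Let the interval between the ends of the two chords have label $\mu'$ and value $v$. The first interval consists of flat pieces and of opening edges of level at most $j$. Hence $\mu$ commutes with $T_j$.

Let $\tau$ and $\tau'$ be the labels of the inner and the outer chord. From $\mu\tau\mu'=\tau'$ we get $\mu\mu'=\tau^{-1}\tau'$. In additive notation, this element is $P\zeta$ for some $\zeta\in\mathbb Z^r$.

Now let $n,n+\zeta\in\mathbb N^r$, and surround a path from $p$ to $q$ with label $b+Pn$ by the two intervals. The result has label $b+P(n+\zeta)$ and value $u\theta_\sigma(n)v$. This proves (3). ∎

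**Lemma 5.4.** *There is a constant $C$ with the following property. Let $A$ and $B$ be sets of elements of length at most $m$, where $m\ge1$. If every element of $A$ commutes with every element of $B$, then $\min(|A|,|B|)\le Cm^{k+2}$.*

*Proof.* Fix nonempty words $w_h$ of length at most $m+2$ for the elements $h\in A\cup B$. For $(x,y)\in A\times B$, take an accepting run on $w_xw_yw_x^{-1}w_y^{-1}$, and mark the edge that reads the first letter of each of the four blocks.

A flat interval with more than one edge is a chord or a concatenation of two shorter flat intervals. Hence a minimal flat interval with at least two marks has exactly two. It reads one complete block, together with a suffix of the preceding block, if there is one, and a prefix of the following block.

The neighboring blocks depend only on the other element of the pair. Thus $(x,y)$ is determined by the number of the complete block, the other element, two lengths, and the value of the interval. By (2), we get $|A||B|=O\big(m^{k+2}(|A|+|B|)\big)$. ∎

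Taking for $A=B$ a ball in a free abelian subgroup shows that such subgroups of $H$ have rank at most $k+2$.

## 6 Central Elements

The proof of the next lemma follows the pattern of group chunk arguments from model theory: a definable family of maximal dimension behaves like a coset.

**Lemma 6.1.** *Let $\sigma$ be variable, and let $K\le U_\sigma$ be finitely generated and not virtually nilpotent. Then a subgroup of finite index in $K$ centralizes an element of $H$ of infinite order.*

*Proof.* Choose $v$ and $\zeta$ as in (3) for each generator of $K$. Each word $x$ over these generators and their inverses then yields $u_x,v_x,\zeta_x$. These satisfy (3) as soon as all entries of $n$ are at least $c(|x|+1)$, where $c$ is a constant. For $s\ge1$ and $n=(n_1,\dots,n_{2s})\in\mathbb N^{2sr}$, let
$$f_s(n)=\theta_\sigma(n_1)\theta_\sigma(n_2)^{-1}\cdots\theta_\sigma(n_{2s-1})\theta_\sigma(n_{2s})^{-1}.$$
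Under the same condition on the entries, the factors $v_x$ cancel, and we obtain
$$u_x\,f_s(n)\,u_x^{-1}=f_s(n_1+\zeta_x,\dots,n_{2s}+\zeta_x). \tag{4}$$

*Dimension.* The relation $f_s(n)=f_s(n')$ is definable. It is therefore the kernel of a definable, and hence piecewise affine, function. Consequently, every $\omega\in\mathbb R_{>0}^{2sr}$ outside finitely many hyperplanes is *admissible* in the following sense. There are $\varepsilon$ with $0<\varepsilon<\min_i\omega_i$, an integer $N\ge1$, and a rational matrix $R$ such that for all large $m$, on the box
$$Q_m=\{n\in(N\mathbb Z)^{2sr}\mid \|n-m\omega\|\le\varepsilon m\},$$
we have $f_s(n)=f_s(n')$ if and only if $Rn=Rn'$. We call the rank of $R$ the *dimension* of $(s,\omega)$. If it is $\delta$, then $f_s$ takes $\Omega(m^\delta)$ values on $Q_m$. For $s=1$ the dimension is positive, since $R_\sigma\neq0$.

We claim that the dimension is at most $k+2$. The values on $Q_m$ have length $O(m)$. By (4), there is a $c'>0$ such that they commute with all $u_x$ for which $\zeta_x=0$ and $|x|\le c'm$.

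These $u_x$ have length $O(m)$ as well, and their number is not bounded by any polynomial in $m$. Indeed, the growth of $K$ is not polynomially bounded [Gr81], whereas $\zeta_x$ takes only $O(m^r)$ values on words of length at most $c'm/2$. So for infinitely many $m$, there are more elements $u_x$ with a common $\zeta_x$ than any given polynomial allows. We multiply all of them by the inverse of one of them. Now Lemma 5.4 shows that $f_s$ takes $O(m^{k+2})$ values on $Q_m$ for infinitely many $m$. This proves the claim.

*The element.* Choose $(s,\omega)$ of maximal dimension $\delta\ge1$, with data $Q_m$ and $R$, and write $f=f_s$. We have $f_{2s}(n,l)=f(n)f(l)$. Choose an admissible vector for $f_{2s}$ close to $(\omega,\omega)$. After shrinking its $\varepsilon$ and passing to a multiple $N'$ of its modulus, its boxes $Q'_m\times Q''_m$ lie in $Q_m\times Q_m$. Let $(R'\ R'')$ be its matrix.

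Fixing $l$, or fixing $n$, shows that $R'$ and $R''$ have the same kernel as $R$. So both have rank $\delta$. By maximality, $(R'\ R'')$ has rank $\delta$ too, so $R'$ and $R''$ have the same column space. Hence there are $e,e'\in(N'\mathbb Z)^{2sr}$ with $Re\ne0$ and $R'e+R''e'=0$. For $n,n+e\in Q'_m$ and $l,l+e'\in Q''_m$, this gives $f(n+e)f(l+e')=f(n)f(l)$, that is,
$$f(n)^{-1}f(n+e)=f(l)f(l+e')^{-1}.$$
The left side is therefore independent of $n$. It is also independent of $m$, for large $m$, because consecutive boxes have a large overlap. Call it $g$.

Given $i\ge1$, take $m$ large and $n$ near the center of $Q'_m$. Then $g^i=f(n)^{-1}f(n+ie)\ne1$, so $g$ has infinite order. In the same way, (4) shows that $u_xgu_x^{-1}=g$ whenever $\zeta_x\in(N'\mathbb Z)^r$. These $u_x$ form a subgroup of finite index in $K$. ∎

We need two standard estimates for the simple random walk; see [Wo00, Section 14]. On a finitely generated group that is not virtually nilpotent, the probability of being at any given element after $m$ steps is $O(m^{-A})$ for every $A$. This follows from theorems of Gromov and Varopoulos. On an infinite connected regular graph, the corresponding probability is $O(m^{-1/2})$. Both bounds are uniform in the starting point and the target.

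**Lemma 6.2.** *If $H$ is one-ended and not virtually nilpotent, then a subgroup of finite index in $H$ has a central element of infinite order.*

*Proof.* It suffices to show that $U_\sigma$ has finite index for some variable $\sigma$. Lemma 6.1 then applies to $K=U_\sigma$, and a power of the element it provides lies in the centralizing subgroup. Assume that all these indices are infinite.

Let $m_0$ be a large integer, $m_j=m_{j-1}^3$, and $N=m_k$. Let $(h_t)_{t\in\mathbb Z}$ be a two-sided simple random walk with $h_0=1$. Almost surely it leaves every finite set for good in both directions. With probability tending to $1$ as $m_0\to\infty$, the following hold for all $s\in[0,3N]$:

- (a) $h_s^{-1}h_{s+m}\notin D_m$ for all $m\ge m_0$.
- (b) $d(h_s,h_t)>\ell_0$ whenever $|t-s|\ge m_0$.
- (c) For each variable $\sigma$ and $1\le j\le k$, at most $m_j^{3/5}$ times $t\in[s,s+m_j]$ satisfy $h_s^{-1}h_t\in U_\sigma$.

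Properties (a) and (b) follow from (2), the first estimate, and a union bound, since $N$ is a fixed power of $m_0$. For (c), apply the second estimate to the Schreier graph of $U_\sigma$. From any starting point, the expected number of visits to the coset $U_\sigma$ in $m$ steps is at most $C\sqrt m$. By the strong Markov property, the probability of more than $i\lceil 2C\sqrt m\rceil$ visits is at most $2^{-i}$. A union bound again suffices.

Fix a walk with these properties. Since $H$ is one-ended, for large $t^*$ we can connect $h_{t^*}$ to $h_{-t^*}$ by a path that stays at distance more than $\ell_0$ from $h_0,\dots,h_{3N}$. Consider the loop that follows the walk from $h_0$ to $h_{t^*}$, takes this path, and follows the walk from $h_{-t^*}$ to $h_0$. Take an accepting run on it.

Call the initial part of the run that reads $3N$ letters the *stretch*. An opening edge in the stretch is *far* if its partner is outside the stretch. A *window of size $m$* is an interval within the middle third of the stretch that reads $m$ letters. By (b) and the choice of the connecting path, every far edge in a window has variable type.

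Every window of size $m_0$ contains a far edge. Otherwise, the union of the window with all chords that have an end in it would be a flat interval inside the stretch. By (2), this contradicts (a).

Let $j$ be least such that some window of size $m_j$ contains no far edge of level greater than $j$. Then $1\le j\le k$. By minimality, each subwindow of size $m_{j-1}$ contains a far edge of level exactly $j$. Hence there are $\Omega(m_j^{2/3})$ far edges of level $j$ in this window that occur at distinct input positions and have the same type $\sigma$.

Their chords are nested. Any chord nested between two of them starts with a far edge in the window, and thus has level at most $j$. By Lemma 5.3, the corresponding vertices $h_t$ lie in one left coset of $U_\sigma$. For large $m_0$, this contradicts (c). ∎

## 7 Accessibility

In this section, an *$H$-tree* is a tree on which $H$ acts without inversions, with finite edge stabilizers and finitely many orbits of edges. A subgroup is *large* if it contains two hyperbolic elements with distinct axes. We record three observations.

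**(T1)** *Given finitely many axes, the overlaps of any two distinct $H$-translates of them have uniformly bounded length.* Each edge lies on only finitely many translates, because edge stabilizers are finite and axes are periodic. Two distinct translates cannot share a ray, since shifting one along the other would produce infinitely many translates through one edge. As there are finitely many orbits of edges, the bound is uniform.

**(T2)** *A subgroup that is not large fixes a vertex or preserves an axis.* If it has hyperbolic elements, their common axis is invariant. Otherwise it fixes a vertex or an end. In the latter case it is an ascending union of subgroups of edge stabilizers, which have bounded order. So it is finite and fixes a vertex.

**(T3)** *If $\sigma$ is variable, then $U_\sigma$ is not large.* Suppose $\alpha,\beta\in U_\sigma$ have distinct axes. By (T1) and ping-pong, $\langle\alpha,\beta\rangle$ contains a nonabelian free group. By Lemma 6.1, an element $g$ of infinite order commutes with nontrivial powers of $\alpha$ and $\beta$. Then $g$ acts as a translation on the axis of $\alpha$, and it preserves the bounded projection of the other axis. So $g$ fixes an edge, which is impossible.

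**Lemma 7.1.** *Let $K\le H$ be large for some $H$-tree. Then there are $\kappa\in K$, constants $\lambda,C>0$, and a map $\rho\colon H\to\mathbb R$ such that, for all $h\in H$:*

1. $\rho(\kappa h)=\rho(h)+\lambda$.
2. $|\rho(hg)-\rho(h)|\le C$ *whenever $g$ is the value of a flat interval or lies in $U_\sigma$ for a variable $\sigma$.*

*Proof.* Let $Z$ be a finite set of axes that contains the axes of all hyperbolic elements $g_i$ from Lemma 5.2. By (T2) and (T3), we may also require that each $U_\sigma$ with variable $\sigma$ fixes a vertex or preserves a member of $Z$.

Take $\alpha,\beta\in K$ with distinct axes. For large $n$, the element $\alpha^n\beta$ is hyperbolic. Its axis differs from that of $\alpha$, and their overlap grows with $n$. By (T1), one of these two axes is not a translate of a member of $Z$. Let $\kappa$ be the corresponding element. By (T1) again, its axis has uniformly bounded overlap with all translates of members of $Z$.

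Fix a vertex $o$, and let $\rho(h)$ be the coordinate of the projection of $ho$ to the axis of $\kappa$. This gives (1) of the lemma. Multiplying $h$ on the right by a power of some $g_i$, or by an element of $U_\sigma$, moves $ho$ either a bounded distance or within a bounded neighborhood of a translate of a member of $Z$. In both cases $\rho$ changes by a bounded amount. Together with Lemma 5.2, this gives the second assertion. ∎

We use two further published results.

- *Structure trees* [DD89, Theorem II.2.20], [TW93]. For each $n$, there are an $H$-tree and an equivariant map $\varphi$ from $H$ to its vertices such that every subset of $H$ with at most $n$ boundary edges in the Cayley graph is a Boolean combination of preimages of half-trees.
- *Coarse Menger theorem for two paths* [AHJKW24, GP23]. There is a constant $c_0$ with the following property. For any vertex sets $S,S'$ in a graph and any $d\ge1$, either there are two $S$–$S'$ paths at distance at least $d$ from each other, or a ball of radius $c_0d$ meets every $S$–$S'$ path.

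**Lemma 7.2.** *$H$ is accessible.*

*Proof.* Let $r_0=c_0(\ell_0+1)$. Take a structure tree for the number of edges incident with a ball of radius $r_0$. Its vertex stabilizers are finitely generated. Two-ended groups split as finite graphs of finite groups, so it suffices to show that no vertex stabilizer $K$ has infinitely many ends.

Suppose that $K$ does. By Stallings' theorem, $K$ splits over a finite subgroup. This splitting refines the structure tree to an $H$-tree for which $K$ is large. Let $\kappa,\lambda,C,\rho$ be given by Lemma 7.1.

*Small balls do not separate $K$.* Consider a half-tree of the structure tree that does not contain the vertex fixed by $K$. It contains $\varphi(x)$ for only finitely many $x\in K$, because edge stabilizers are finite. Consequently, for each ball $B$ of radius $r_0$, all but finitely many elements of $K$ lie in one component of the complement of $B$.

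Choose a connected $K$-invariant subgraph of the Cayley graph that contains $K$ and lies within bounded distance of it. The balls that meet this subgraph form finitely many $K$-orbits, and the other balls do not separate $K$ at all. Hence there is an $r_1$ such that, for every ball $B$ of radius $r_0$, the elements of $K$ at distance more than $r_1$ from its center lie in one component of its complement.

Let $S$ be a finite connected set that contains two elements of $K$ at distance more than $2r_1$. Then no ball of radius $r_0$ meets all paths from $S$ to $\kappa^nS$. So for every $n$, there are two such paths $P_1,P_2$ at distance more than $\ell_0$ from each other.

*A long sequence of far edges.* Form a loop that follows $P_1$, moves inside $\kappa^nS$, follows $P_2$ backwards, and closes inside $S$. Take an accepting run on it. Let the stretch be the part that reads $P_1$, and define far edges as in Lemma 6.2.

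The stretch consists of far edges separated by flat intervals. Assign to each far edge the $\rho$-value of the vertex of $P_1$ at which it occurs. Consecutive values differ by at most $C$, and they lead from $O(1)$ to $n\lambda+O(1)$.

The chord of a far edge of constant type cannot end on $P_2$, so it ends in $S\cup\kappa^nS$. The value of such an edge is therefore $O(1)$ or $n\lambda+O(1)$. It follows that some block of consecutive far edges, all of variable type, has values that range over an interval of length $n\lambda-O(1)$.

*The range is bounded.* We show by induction on $j$ that in a block of consecutive far edges of variable type and level at most $j$, the values have range at most a constant $C_j$. Put $C_0=0$.

If the block has no edge of level $j$, the bound $C_{j-1}$ applies. Otherwise, by Lemmas 5.3 and 7.1, edges of level $j$ with the same type have values within $C$ of each other. Every edge of lower level belongs to a maximal subblock of such edges, and this subblock is adjacent to an edge of level $j$. So all values lie within $C_{j-1}+2C$ of a set that has at most one number for each type. Since consecutive values differ by at most $C$, their range is bounded.

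For large $n$, we have $n\lambda-O(1)>C_k$. This is a contradiction. ∎

## 8 Word Problems

We can now prove the main results.

*Proof of Theorem 3.2.* Every finitely generated group $G$ satisfies $\mathrm{WP}(G)\in\mathsf{VA}^\lambda(G)$. By closure under finite extensions, assertion 3 implies assertion 2. By Lemma 4.3, assertion 2 implies assertion 1.

Assume that $\mathrm{WP}(H)\in\mathcal F$. By Lemma 5.4, the free abelian subgroups of $H$ have a largest rank $\operatorname{rk}(H)$. We prove assertion 3 by induction on this number.

First let $K$ be a finitely generated one-ended subgroup of $H$. We show that $K$ is virtually in $\mathcal D$. If $K$ is virtually nilpotent, this follows from Lemma 4.2. Otherwise Lemma 6.2, applied to $K$, gives a subgroup $K_0$ of finite index with a central element $g$ of infinite order. The word problem of $K_0/\langle g\rangle$ is in $\mathcal F$.

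Let $A\le K_0/\langle g\rangle$ be a graph group, and lift its standard generators to $K_0$. The commutator of the lifts of two commuting generators lies in $\langle g\rangle$, so it is trivial by Lemma 4.2. Hence the preimage of $A$ is isomorphic to $A\times\mathbb Z$.

For free abelian $A$, this shows that $\operatorname{rk}(K_0/\langle g\rangle)<\operatorname{rk}(H)$. By induction, $K_0/\langle g\rangle$ has a subgroup $A\in\mathcal D$ of finite index. Its preimage $A\times\mathbb Z\in\mathcal D$ has finite index in $K$.

By Lemma 7.2, $H$ is the fundamental group of a finite graph of groups with finite edge groups, whose vertex groups $K_v$ are finite or one-ended. By the above, each $K_v$ has a normal subgroup $N_v\in\mathcal D$ of finite index. Note that $N_v$ is torsion-free.

Let all quotients $K_v/N_v$ act freely on one finite set. Each edge group then acts freely through both of its embeddings, so these two actions are conjugate. After conjugating along a spanning tree, the actions therefore extend to an action of $H$. Its kernel has finite index, meets each $K_v$ in $N_v$, and meets the edge groups trivially. By Bass–Serre theory, the kernel is a free product of finitely many copies of the $N_v$ and a free group of finite rank. Thus it belongs to $\mathcal D$. ∎

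*Proof of Theorem 3.3.* If $G\notin\mathcal D$, its graph contains an induced path or cycle on four vertices. Then $\mathsf{VA}^\lambda(G)$ is the class of recursively enumerable languages [Z17], and $\mathrm{WP}(H)$ belongs to it exactly when $H$ is recursively presented. If $G\in\mathcal D$, the claim follows from Theorem 3.2. ∎
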